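\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\fc}{\operatorname{fc}_{+}}
\newcommand{\fcp}{\operatorname{fc}_{\oplus}}
\newcommand{\nnrk}{\operatorname{rank}_{+}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\VC}{\textnormal{\textsf{VertexCover}}}
\newcommand{\IS}{\textnormal{\textsf{IndependentSet}}}
\newcommand{\MC}{\textnormal{\textsf{MaxCUT}}}

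\title{LP inapproximability of vertex cover from girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Braun, Pokutta
  and Zink that linear programs of polynomial size cannot approximate
  \VC{} within $\frac32-\varepsilon$, or bounded degree \IS{} within
  $\frac12+\varepsilon$. The original proof relies on a Sherali--Adams gap
  for polynomially many rounds and on a general lifting theorem. We replace
  these by a diagonal dominance argument on graphs of large girth and a
  moment computation. The proof also yields the optimal factor
  $2-\varepsilon$ for \VC{} and every constant factor for \IS{}, on bounded
  degree instances, with size bound $m^{\Omega(\log m)}$ for graphs on $m$
  vertices.
\end{abstract}

\section{Introduction}

Fix a graph $G$ on $m$ vertices. A linear program may be tailored to $G$ in
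any way, but it must then estimate the minimum vertex cover of every bounded
degree induced subgraph of $G$ by a change of objective function alone.
\citet[Theorem~5.3]{BPZ} showed that for suitable $G$ a factor of
$\frac32-\varepsilon$ requires $m^{\Omega(\log m/\log\log m)}$ inequalities,
and likewise a factor of $\frac12+\varepsilon$ for \IS{}. Their theorem also
has a conditional part on semidefinite programs.

Their proof is a brief reduction from \MC{}, and its difficulty lies in two
quoted results that make \MC{} hard. In this work we prove the whole theorem
from first principles, using only Farkas's lemma and elementary probability
and linear algebra. The simplification comes from two observations.
\begin{enumerate}
\item A Sherali--Adams solution of degree $2k$ on $t$ variables gives an LP
  lower bound of order $t^k$ on only $t^{O(1)}$ variables, and this has a
  short direct proof. Logarithmic degree therefore suffices.
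\item At logarithmic degree, such a solution can be built from large girth
  alone.
\end{enumerate}

\subsection*{Related work}

The first result quoted by \citet{BPZ} is the lifting theorem of
\citet{CLRS}. At degree $d$ it turns $t$ variables into $t^{\Theta(d)}$, so
the stated size bound needs $d=t^{\Omega(1)}$. The second is the gap of
\citet{CMM}, which reaches this degree through the local sparsity of random
graphs, decompositions of their small subgraphs into long paths, and random
multicuts. \citet{BFPS} obtained the factor $2-\varepsilon$ by adding a
reduction from Unique Games through a one free bit test; see also
\citet{BPR}. \citet{KMR} proved a lifting theorem with polynomial blow-up
for the inner product gadget, by decomposing both sides of a rectangle
simultaneously. It makes these size bounds weakly exponential. For SDPs see
\citet{LRS} and \citet{KL}. A further recent preprint \citep{BI} concerns
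exponential lower bounds for approximate formulations. Its text was not
available to us, and we make no comparison with it.

Several ideas below are borrowed. Testing a slack matrix against a
pseudo-density comes from \citet{CLRS} and \citet{LRS}.
Lemma~\ref{lem:partition} is the density-restoring partition of
\citet{GLMWZ} and \citet{GPW}; the latter also bound Fourier coefficients of
the index gadget on its pieces. Treating low degree errors multiplicatively
and high degree errors additively follows \citet{KMR}, and our moment
computation adapts the usual pairing proof of Khintchine's inequality.
Taking signs of Gaussians whose correlations alternate and decay with
distance is the method of \citet{CMM}, who also treat \VC{}. Propagation
along trees in graphs of large girth appears in \citet{FK}, and is combined
with clustering in \citet{GT}. Our graph $G$ is a conflict graph in the
sense of \citet{FGLSS}.

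\subsection*{Contribution}

Our contribution is the proof. It has three parts.
\begin{enumerate}[leftmargin=2em]
\item \textbf{Lifting by one moment bound.}
  We partition only the rows of a rectangle and count perfect matchings
  (Theorem~\ref{thm:lift}). No junta approximation theorem, entropy
  inequality or hypercontractivity is invoked.
\item \textbf{Local distributions from girth.}
  The required covariance matrices are sums of covariance matrices on trees
  and a diagonally dominant matrix (Lemma~\ref{lem:psd}). This replaces the
  sparsity, path decomposition and multicut arguments.
\item \textbf{Inapproximability via stars.}
  We use the conflict graph of stars instead of edges. This gives the
  optimal factors without Unique Games (Theorem~\ref{thm:main}).
\end{enumerate}
The resulting LP bounds for bounded degree instances are as follows.
\begin{center}
  \begin{tabular}{l|c|c|c}
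    & \VC & \IS & Size \\ \hline
    \citet{BPZ} & $3/2-\varepsilon$ & $1/2+\varepsilon$
      & $m^{\Omega(\log m/\log\log m)}$ \\
    Theorem~\ref{thm:main} & $2-\varepsilon$ & $\varepsilon$
      & $m^{\Omega(\log m)}$
  \end{tabular}
\end{center}
For the conditional SDP part we keep the original reduction, which takes one
paragraph.

\section{Optimization problems and slack matrices}

We work in the model of \citet{BPZ}. A problem has solutions $s$, instances
$H$ with a size $|H|$, and objective values $\val_H(s)$.

\begin{definition}[The problems]
  The instances of $\IS_\Delta(G)$ and $\VC_\Delta(G)$ are the induced
  subgraphs $H$ of $G$ of maximum degree at most $\Delta$, with
  $|H|=|V(H)|$ and $\val_H(s)=|s\cap V(H)|$. The first problem maximizes
  over the independent sets $s$ of $G$, and the second minimizes over its
  vertex covers. The instances of $\MC_\Delta$ are the graphs $F$ on $[n]$
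  of maximum degree at most $\Delta$, with $|F|=|E(F)|$. One maximizes the
  number of edges cut by $x\in\{\pm1\}^n$.
\end{definition}

\begin{definition}[Formulations]
  Call an instance $H$ of a maximization problem \emph{sound} if
  $\max\val_H\le\sigma|H|$. A \emph{$(\tau,\sigma)$-approximate LP
  formulation} of size $r$ consists of a polyhedron $Q$ given by $r$
  inequalities, a point $q^s\in Q$ for each solution $s$, and an affine
  function $w^H$ for each sound $H$, such that
  \[
    w^H(q^s)=\val_H(s)\quad\text{for all } s,
    \qquad w^H\le\tau|H|\quad\text{on } Q.
  \]
  For minimization, sound means $\min\val_H\ge\sigma|H|$, and we require
  $w^H\ge\tau|H|$ on $Q$. In an \emph{SDP formulation} of size $r$, the set
  $Q$ is an affine section of the cone of positive semidefinite $r\times r$
  matrices. The least sizes for a problem $\mathcal P$ are denoted by
  $\fc(\mathcal P,\tau,\sigma)$ and $\fcp(\mathcal P,\tau,\sigma)$.
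\end{definition}

\begin{remark}\label{rem:complement}
  Complementing solutions and replacing $w^H$ by $|H|-w^H$ shows that
  \[
    \fc(\IS_\Delta(G),\tau,\sigma)=\fc(\VC_\Delta(G),1-\tau,1-\sigma),
  \]
  and the same holds for $\fcp$. These numbers are nondecreasing in $\Delta$
  and $\sigma$, since raising either only adds sound instances. For \IS{},
  the optimum $\max\val_H$ is the independence number $\alpha(H)$.
\end{remark}

The \emph{nonnegative rank} $\nnrk M$ is the least number of nonnegative
rank one matrices with sum $M$. We need only the easy half of the
factorization theorem of \citet{Yan}.

\begin{lemma}[Slack matrix]\label{lem:slack}
  If a maximization problem has a $(\tau,\sigma)$-approximate LP formulation
  of size $r$, then the matrix with entries $\tau|H|-\val_H(s)$, for sound
  $H$, has nonnegative rank at most $r+1$.
\begin{proof}
  Write $Q=\{\ell_1\ge0,\dots,\ell_r\ge0\}$ with affine $\ell_j$. By
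  Farkas's lemma, an affine function that is nonnegative on the nonempty
  polyhedron $Q$ is a nonnegative combination of $1,\ell_1,\dots,\ell_r$.
  Apply this to $\tau|H|-w^H$ and evaluate at $q^s$.
\end{proof}
\end{lemma}

\section{From pseudo-expectations to nonnegative rank}

For $y\in\{\pm1\}^t$ and $S\subseteq[t]$ let $\chi_S(y)=\prod_{i\in S}y_i$.

\begin{definition}[Pseudo-expectation]
  A \emph{pseudo-expectation of degree $d$} is a linear functional $\pE$ on
  the real functions on $\{\pm1\}^t$ such that $\pE[1]=1$,
  $\pE[\chi_S]=0$ for $|S|>d$, and $\pE[h]\ge0$ whenever $h\ge0$ depends on
  at most $d$ coordinates.
\end{definition}

Throughout this section $t\ge2$, $1\le k\le t$, $N=t^{18}$, and $\pE$ has
degree $2k$. Taking $h=1\pm\chi_S$ shows that $|\pE[\chi_S]|\le1$ for all
$S$. The \emph{pseudo-density} of $\pE$ is
\begin{equation}\label{eq:D}
  D(w)=\sum_{S\subseteq[t]}\pE[\chi_S]\,\chi_S(w)
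  =\pE_y\Bigl[\prod_{i=1}^t(1+w_iy_i)\Bigr],\qquad w\in\{\pm1\}^t.
\end{equation}
Thus $|D|\le(t+1)^{2k}\le t^{4k}$. By orthonormality of the $\chi_S$, we
have $\E_w[D(w)f(w)]=\pE[f]$ for every $f$. Ordinary expectations in this
section are over uniform distributions.

For $z\in[N]^t$ and $x\in\{\pm1\}^{[t]\times[N]}$ put
$x_z=(x_{1,z_1},\dots,x_{t,z_t})$. We will show that the matrix $D(x_z)$ has
almost nonnegative sum on every rectangle. We begin by partitioning the rows.

\begin{definition}[Structured sets]
  A nonempty set $B\subseteq[N]^t$ is \emph{structured} if there is
  $I\subseteq[t]$ with $|I|\le k$ such that $z_I$ is constant on $B$ and
  \begin{equation}\label{eq:spread}
    \Pr_{z\in B}[z_J=\beta]\le N^{-|J|/2}
    \qquad\text{for all } J\subseteq[t]\setminus I,\ \beta\in[N]^J.
  \end{equation}
\end{definition}

\begin{lemma}\label{lem:partition}
  Every $A\subseteq[N]^t$ is a disjoint union of structured sets and a
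  remainder of size at most $N^{t-k/2}$.
\begin{proof}
  Suppose $|A|>N^{t-k/2}$. Choose an inclusion-maximal $I$ for which some
  set $B=\{z\in A: z_I=\zeta\}$ has $|B|\ge N^{-|I|/2}|A|$; the empty set is
  a candidate for $I$. Maximality gives \eqref{eq:spread}, and
  $|B|\le N^{t-|I|}$ gives $|I|<k$. Remove $B$ from $A$ and repeat.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:piece}
  If $B$ is structured and $b\colon\{\pm1\}^{[t]\times[N]}\to[0,1]$, then
  \[
    \E_x\,\E_{z\in B}[b(x)D(x_z)]\ge-2t^{-k}.
  \]
\begin{proof}
  Let $S$ range over the subsets of $[t]\setminus I$, and put
  $\varphi_S(x)=\E_{z\in B}[\chi_S(x_z)]$. We first show that
  \begin{equation}\label{eq:moment}
    \|\varphi_S\|_{2k}:=\bigl(\E_x[\varphi_S(x)^{2k}]\bigr)^{1/(2k)}
    \le t^{-4|S|}.
  \end{equation}
  Draw $z^1,\dots,z^{2k}$ independently from $B$. Expanding the power,
  $\E_x[\varphi_S^{2k}]$ is the probability that for each $i\in S$, every
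  value occurs an even number of times among $z^1_i,\dots,z^{2k}_i$. In that
  event there are perfect matchings $(\pi_i)_{i\in S}$ of $[2k]$ with
  $z^p_i=z^q_i$ whenever $\{p,q\}\in\pi_i$.

  Each $\pi_i$ can be chosen in $1\cdot3\cdots(2k-1)\le k^k$ ways. Fix the
  matchings and reveal $z^1,\dots,z^{2k}$ in order. The earlier samples
  prescribe $z^q$ on the set $J_q$ of those $i$ for which $\pi_i$ matches
  $q$ to a smaller index. By \eqref{eq:spread}, $z^q$ complies with
  conditional probability at most $N^{-|J_q|/2}$. As $\sum_q|J_q|=k|S|$, we
  get $\E_x[\varphi_S^{2k}]\le(k/\sqrt N)^{k|S|}\le t^{-8k|S|}$, which is
  \eqref{eq:moment}.

  Let $\Phi=\sum_{1\le|S|\le k}|\varphi_S|$ and
  $\Psi=\sum_{|S|>k}|\varphi_S|$. There are at most $t^j$ sets of size $j$,
  so \eqref{eq:moment} and the triangle inequality give
  \begin{equation}\label{eq:sums}
    \|\Phi\|_{2k}\le\sum_{j\ge1}t^{-3j}\le t^{-2},
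    \qquad \E_x[\Psi]\le\sum_{j>k}t^{-3j}\le t^{-2k}.
  \end{equation}

  Now fix $x$. The function $h(y)=\prod_{i\in I}(1+x_{i,z_i}y_i)$ is
  nonnegative and is the same for all $z\in B$. Expanding it shows that
  $|\pE[h\chi_S]|\le2^k$ for every $S$. For $|S|\le k$ we also have
  $|\pE[h\chi_S]|\le\pE[h]$, because $h\cdot(1\pm\chi_S)$ is nonnegative and
  depends on at most $2k$ coordinates. Hence, by \eqref{eq:D},
  \[
    \E_{z\in B}[D(x_z)]=\sum_S\varphi_S(x)\,\pE[h\chi_S]
    \ge\pE[h]\,(1-\Phi)-2^k\Psi\ge-2^k(\Phi^k+\Psi).
  \]
  The last step uses $0\le\pE[h]\le2^k$ and $1-\Phi\ge-\Phi^k$. Multiply by
  $b(x)$ and average over $x$. By \eqref{eq:sums} the result is at least
  $-2^k\cdot2t^{-2k}\ge-2t^{-k}$.
\end{proof}
\end{lemma}

\begin{theorem}[Lifting]\label{thm:lift}
  Let $f\colon\{\pm1\}^t\to[0,1]$ satisfy $\pE[f]\le-\eta$. Then the matrix
  $M(z,x)=f(x_z)$ has $\nnrk M\ge\eta t^k/3$.
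\begin{proof}
  Write $M$ as a sum of $r=\nnrk M$ nonzero terms $a(z)b(x)$ with
  $a,b\ge0$. Scale each term so that $\max b=1$; then $a\le1$, since
  $M\le1$. For one term let $A=\{z:\E_x[b(x)D(x_z)]<0\}$, and partition $A$
  by Lemma~\ref{lem:partition}. Using Lemma~\ref{lem:piece} on the
  structured sets and $|D|\le t^{4k}$ on the remainder,
  \[
    \E_{z,x}[a(z)b(x)D(x_z)]\ge N^{-t}\sum_{z\in A}\E_x[b(x)D(x_z)]
    \ge-2t^{-k}-N^{-k/2}t^{4k}\ge-3t^{-k}.
  \]
  For each $z$ the vector $x_z$ is uniform, so summing over the terms gives
  \[
    -\eta\ge\pE[f]=\E_{z,x}[M(z,x)D(x_z)]\ge-3rt^{-k}. \qedhere
  \]
\end{proof}
\end{theorem}

\section{Pseudo-expectations on graphs of large girth}

We now construct a graph whose independent sets are small, although under a
pseudo-expectation they contain almost half of the vertices. The graph is
that of \citet{Erdos}, and we include the standard argument.

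\begin{lemma}\label{lem:graph}
  For $0<\varepsilon<1$ there are $\Delta\ge1$ and $c>0$ such that for all
  large $t$ some graph $\Gamma$ on $[t]$ has maximum degree at most
  $\Delta$, girth greater than $c\log t$, and
  $\alpha(\Gamma)\le\varepsilon t$.
\begin{proof}
  Put $\lambda=24/\varepsilon^2$, $\Delta=\lceil8\lambda\rceil$ and
  $c=1/(2\log\lambda)$. On $2t$ vertices, include each edge independently
  with probability $\lambda/(2t)$. A set of $\lceil\varepsilon t\rceil$
  vertices contains at least $\varepsilon^2t^2/4$ pairs, so some such set is
  independent with probability at most $4^te^{-3t}=o(1)$. In expectation
  there are at most $t/4$ vertices of degree above $\Delta$, and at most
  $\sum_{3\le j\le c\log t}\lambda^j\le2\sqrt t$ cycles of length at most
  $c\log t$. With probability at least $1/2$ these two counts add up to at
  most $t$. In a graph with both good properties, delete the high degree
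  vertices, a vertex of each short cycle, and further vertices until $t$
  remain.
\end{proof}
\end{lemma}

For $0<\delta<1$ put $\rho=1-\delta$, and fix a positive integer
$L=L(\delta)$ with $\sum_{j\ge1}\rho^{jL}\le\delta$. For vertices $u,v$ of a
graph $\Gamma$ define
\[
  K(u,v)=(-\rho)^{\dist(u,v)}+\delta\cdot\mathbf 1[u=v],
  \qquad\text{where } (-\rho)^\infty=0.
\]

\begin{lemma}[Local positive semidefiniteness]\label{lem:psd}
  If $\Gamma$ has girth greater than $12Ld$, then the principal submatrix
  $K_S$ is positive semidefinite for every set $S$ of at most $d$ vertices.
\begin{proof}
  For $u\in S$, list $S$ as $u=v_1,v_2,\dots$ by nondecreasing distance from
  $u$. Let $j$ be the largest index with $\dist(u,v_j)\le jL$, and put
  $B_u=\{v_1,\dots,v_j\}$. Any two points of $B_u$ are within distance
  $2L|B_u|$, and
  \begin{equation}\label{eq:tail}
    \sum_{v\in S\setminus B_u}\rho^{\dist(u,v)}
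    \le\sum_{i>j}\rho^{iL}\le\delta.
  \end{equation}
  Call the connected components of the hypergraph $\{B_u:u\in S\}$
  \emph{clusters}. Two points of a cluster are linked by a chain of sets
  $B_u$ in which consecutive sets meet. In a shortest chain no other sets
  meet, so the sizes add up to at most $2d$. Hence any two points of a
  cluster are within distance $R=4Ld$.

  Given a cluster, take a breadth-first search tree in $\Gamma$ rooted at
  one of its points. For $u,v$ in the cluster, the tree path from $u$ to $v$
  has length at most $2R$. It is a shortest path, as otherwise $\Gamma$
  would have a cycle of length at most $3R$. Give the tree edges independent
  random signs of mean $-\rho$, and let $\xi_u$ be the product of the signs
  from the root to $u$. Then $\E[\xi_u\xi_v]=(-\rho)^{\dist(u,v)}$, so these
  numbers form a positive semidefinite block on the cluster.

  Subtract these blocks from $K_S$. The remaining symmetric matrix has
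  diagonal $\delta$, and by \eqref{eq:tail} the absolute values of the other
  entries in each row add up to at most $\delta$. It is diagonally dominant,
  hence positive semidefinite too.
\end{proof}
\end{lemma}

For a vertex $v$ of a graph $\Gamma$ on $[t]$, let $p_v(y)\in\{0,1\}$
indicate that $y_v=1$ and $y_u=-1$ for all neighbors $u$ of $v$.

\begin{proposition}\label{prop:pseudo}
  Let $\Gamma$ have maximum degree at most $\Delta$ and girth greater than
  $12Ld$, where $d>\Delta$. Then some pseudo-expectation of degree $d$ has
  $\pE[p_v]\ge(1-\Delta\sqrt\delta)/2$ for all $v$.
\begin{proof}
  For $|S|\le d$, Lemma~\ref{lem:psd} provides a centered Gaussian vector
  $g^S$ with covariance $K_S$. Set $\pE[\chi_S]=\E[\chi_S(\sign g^S)]$, and
  set $\pE[\chi_S]=0$ for larger $S$. The restriction of $g^S$ to
  $T\subseteq S$ has the law of $g^T$. By linearity,
  $\pE[h]=\E[h(\sign g^S)]$ whenever $h$ depends only on a set $S$ of at
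  most $d$ coordinates. Thus $\pE$ is a pseudo-expectation.

  Let $S$ consist of $v$ and its neighbors, and write $g=g^S$. For a
  neighbor $u$, the Gaussians $g_u+g_v$ and $g_u-g_v$ are independent, with
  variances $4\delta$ and $4$. Therefore
  \begin{equation}\label{eq:edge}
    \Pr[g_u>0,\ g_v>0]=\Pr\bigl[g_u+g_v>|g_u-g_v|\bigr]
    =\frac{\arctan\sqrt\delta}{\pi}\le\frac{\sqrt\delta}{2}.
  \end{equation}
  As $\Pr[g_v>0]=1/2$, a union bound over the neighbors finishes the proof.
\end{proof}
\end{proposition}

\section{Inapproximability of \VC{} and \IS{}}

The vertices of the graph $G_{n,\Delta}$ are the \emph{stars} $(v,U)$, with
center $v\in[n]$ and a set $U\subseteq[n]\setminus\{v\}$ of at most $\Delta$
leaves. Two stars are adjacent if the center of one is a leaf of the other.
The number $m$ of stars satisfies $n\le m\le n^{\Delta+1}$. Every
$x\in\{\pm1\}^n$ determines an independent set
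\[
  \gamma(x)=\{(v,U): x_v=1 \text{ and } x_u=-1 \text{ for all } u\in U\}.
\]
The stars with exactly one leaf induce the conflict graph of \citet{BPZ}.

\begin{theorem}\label{thm:main}
  For every $0<\varepsilon\le1/8$ there is a $\Delta$ such that for all
  large $n$ and all $\Delta'\ge\Delta$, the graph $G=G_{n,\Delta}$ on $m$
  vertices has the following properties.
  \begin{enumerate}
  \item With an implied constant depending only on $\varepsilon$,
    \[
      \fc\bigl(\VC_{\Delta'}(G),\tfrac12+\varepsilon,1-\varepsilon\bigr)
      =\fc\bigl(\IS_{\Delta'}(G),\tfrac12-\varepsilon,\varepsilon\bigr)
      \ge m^{\Omega(\log m)}.
    \]
    In particular, the bound holds for \VC{} with guarantees
    $(\frac12+\varepsilon,\frac34-\varepsilon)$ and for \IS{} with
    guarantees $(\frac12-\varepsilon,\frac14+\varepsilon)$.
  \item For all $0\le\sigma\le\tau\le1$, with \MC{} taken on $n$ vertices,
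    \begin{align*}
      \fcp\bigl(\VC_{2\Delta'-1}(G),1-\tfrac\tau2,1-\tfrac\sigma2\bigr)
      &=\fcp\bigl(\IS_{2\Delta'-1}(G),\tfrac\tau2,\tfrac\sigma2\bigr)\\
      &\ge\fcp(\MC_{\Delta'},\tau,\sigma).
    \end{align*}
  \end{enumerate}
\begin{proof}
  By Remark~\ref{rem:complement} it suffices to treat \IS{}, and in (i) to
  prove the displayed bound for $\Delta'=\Delta$.

  (i) Let $t=\lfloor n^{1/19}\rfloor$ and $N=t^{18}$, and take $\Delta$, $c$
  and $\Gamma$ from Lemma~\ref{lem:graph}. Put
  $\delta=(\varepsilon/\Delta)^2$ and $k=\lfloor c\log t/(24L(\delta))\rfloor$.
  For large $n$ we have $2k>\Delta$ and $k\le t$. Consider
  \[
    f=\frac12-\varepsilon-\frac1t\sum_{v\in[t]}p_v.
  \]
  The set $\{v:p_v(y)=1\}$ is always independent in $\Gamma$, so
  $0\le f\le1$. Proposition~\ref{prop:pseudo} gives a pseudo-expectation of
  degree $2k$ with $\pE[f]\le-\varepsilon/2$.

  Identify $[t]\times[N]$ with a subset of $[n]$, and extend each
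  $x\in\{\pm1\}^{[t]\times[N]}$ to $[n]$ by ones. For $z\in[N]^t$, let $H_z$
  be the subgraph of $G$ induced by the $t$ stars
  \[
    \bigl((v,z_v),\ \{(u,z_u):uv\in E(\Gamma)\}\bigr),\qquad v\in[t].
  \]
  It is isomorphic to $\Gamma$, so it has maximum degree at most $\Delta$
  and is sound for $\sigma=\varepsilon$. The star of $v$ lies in $\gamma(x)$
  exactly when $p_v(x_z)=1$. Hence
  \[
    \bigl(\tfrac12-\varepsilon\bigr)|H_z|-\val_{H_z}(\gamma(x))=t\,f(x_z).
  \]
  By Lemma~\ref{lem:slack} and Theorem~\ref{thm:lift}, the size $r$ of any
  LP formulation satisfies $r+1\ge\varepsilon t^k/6$. This is
  $m^{\Omega(\log m)}$, since $t=m^{\Omega(1)}$ and $k=\Omega(\log m)$.

  (ii) This is the reduction of \citet{BPZ}. For an instance $F$ of
  $\MC_{\Delta'}$, let $H(F)$ be induced by the stars $(u,\{v\})$ and
  $(v,\{u\})$ for $uv\in E(F)$. It has $2|F|$ vertices and maximum degree at
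  most $2\Delta'-1$, and $\val_{H(F)}(\gamma(x))=\val_F(x)$. Every
  independent set of $G$ lies in some $\gamma(x)$: set $x_v=1$ exactly at
  the centers of its stars. Thus $\alpha(H(F))=\max\val_F$. Given a
  $(\tau/2,\sigma/2)$-approximate formulation of \IS{}, the points
  $q^{\gamma(x)}$ and the functions $w^{H(F)}$ therefore form a
  $(\tau,\sigma)$-approximate formulation of \MC{} on the same set $Q$.
\end{proof}
\end{theorem}

This contains all of \citet[Theorem~5.3]{BPZ}. Their LP statements follow
from (i). Their SDP statements assume their Conjecture~4.6, which says that
$\fcp(\MC_{\Delta'},1-\varepsilon,c_{GW}+\varepsilon)$ is superpolynomial
for large $\Delta'$, where $c_{GW}\approx0.87856$. Since $m$ is polynomial
in $n$, part (ii) with these guarantees then gives superpolynomial bounds
for the factors $2-c_{GW}-\Theta(\varepsilon)$ and
$c_{GW}+\Theta(\varepsilon)$. Both parts hold for the same graph $G$ and the
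common degree bound $2\Delta'-1$.

\section{Final Remarks}

\begin{enumerate}[leftmargin=2em]
\item We do not recover the weakly exponential size bound that follows from
  \citet{BFPS} and \citet{KMR}. Theorem~\ref{thm:lift} allows any
  $k\le t$, so the limitation lies only in the girth, which is logarithmic.
\item We stated Theorem~\ref{thm:main}(ii) for arbitrary guarantees because
  the conjecture above, read literally, fails for small $\varepsilon$. If
  the SDP of \citet{GW} has value at least $(1-\varepsilon)|F|$, then
  hyperplane rounding finds a cut of size $(1-O(\sqrt\varepsilon))|F|$.
  Part (ii) applies equally to a version of the conjecture with smaller
  completeness.
\end{enumerate}

\end{document}
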